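\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rema}[lemma]{Remark}

\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\mbA}{\mathbb{A}}
\newcommand{\mbF}{\mathbb{F}}
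\newcommand{\mbG}{\mathbb{G}}
\newcommand{\mbK}{\mathbb{K}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mr}{\mathrm}
\newcommand{\PGL}{\mr{PGL}}
\newcommand{\End}{\mathcal{E}nd}
\newcommand{\ad}{\mr{ad}}
\newcommand{\KS}{\mr{KS}}

\begin{document}

\title[The Kobayashi--Ochiai trichotomy in positive characteristic]
{The Kobayashi--Ochiai trichotomy in positive characteristic: Varieties with Frobenius-projective structures of infinite level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a smooth projective variety in characteristic $p>0$ with a Frobenius-projective structure of infinite level is a projective space, a finite \'etale quotient of an ordinary abelian variety, or a variety with ample canonical bundle. There is no restriction on $p$ or on the dimension. We determine all such structures in the second case, and thereby classify the smooth projective varieties with a Frobenius-affine structure of infinite level. Finally, we show that the third case occurs in every dimension, on moduli varieties of $\mcD$-elliptic sheaves, and that its members, unlike complex ball quotients of dimension at least two, are never infinitesimally rigid.
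\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper addresses the problem, raised by Y. Wakabayashi, of classifying the smooth projective varieties that admit a \emph{Frobenius-projective} or a \emph{Frobenius-affine structure}. For structures of infinite level, we show that the division of curves according to whether the genus is $0$, $1$, or $>1$ persists in every dimension.

\subsection{Review of the complex classification}

A projective structure on a complex manifold is an atlas with values in $\mbP^n$ whose transition maps are projective transformations. S. Kobayashi and T. Ochiai \cite{KO} found that the compact K\"ahler--Einstein manifolds with such a structure form three classes: projective spaces, finite \'etale quotients of tori, and ball quotients. For projective manifolds, P. Jahnke and I. Radloff \cite{JR} removed the K\"ahler--Einstein hypothesis. A fourth class then appears, of Kodaira dimension one. Up to finite \'etale covers, it consists of certain families of abelian varieties over compact Shimura curves. These results depend on transcendental methods.

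\subsection{Previous works in positive characteristic}

In an \emph{$F^N$-projective structure}, the charts are \'etale maps to $\mbP^n$, and the transition matrices have $p^N$-th powers as entries. An \emph{$F^\infty$-projective structure} is a compatible system of these for all $N$. The affine versions are defined in the same way. These notions go back to Y. Hoshi for curves (cf. \cite{Hos}) and are due to Wakabayashi \cite{Wak1} in general.

Wakabayashi proved Chern class formulas for such structures and characterized $\mbP^n$ among the smooth projective varieties with an $F^\infty$-projective structure. It is the only one that contains a rational curve, and the only one that is simply connected (cf. \cite[Theorem C]{Wak1}). The longer first version \cite{Wak0} of that paper also studies curves and surfaces. It describes the $F^\infty$-projective structures on abelian varieties, where their existence is equivalent to ordinariness. The general classification is stated as a goal of the theory in \cite[Introduction]{Wak3}.

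We also mention the theorem of V. B. Mehta and V. Srinivas \cite{MS} that an ordinary variety with trivial tangent bundle is an \'etale quotient of an abelian variety. We do not use it: here both properties are part of what must be proved.

\subsection{Results in this paper}

Let $k$ be an algebraically closed field of characteristic $p>0$. An $F^\infty$-projective structure on an $n$-dimensional variety has a \emph{monodromy group} $G\subseteq\PGL_{n+1}$ (cf. Section \ref{SSstr}). We write $G^0$ for its identity component. Our main result is the following.

\begin{intthm}[cf. Theorem \ref{Tmain}]\label{TA}
Let $X$ be a smooth projective variety over $k$ of dimension $n>0$, equipped with an $F^\infty$-projective structure. Then exactly one of the following holds:
\begin{itemize}
\item[(i)] $X\cong\mbP^n$, and $G$ is trivial;
\item[(ii)] $X$ has a finite \'etale cover by an ordinary abelian variety, and $G^0$ is a maximal torus of $\PGL_{n+1}$;
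\item[(iii)] $K_X$ is ample, $\Omega_X$ is nef, and $G^0$ is not solvable.
\end{itemize}
\end{intthm}

In particular, the abundance conjecture holds for these varieties, and the fourth complex class has no counterpart. Within a bounded family of varieties, a structure of sufficiently high finite level already forces the same three alternatives for $X$ (cf. Corollary \ref{Cfinite}).

The second class can be described completely. For an ordinary abelian variety $A$ of dimension $n$, put $\Lambda(A):=\varprojlim_m \mr{Pic}(A)[p^m]\cong\mbZ_p^n$. By a \emph{frame} we mean a subset $\{\lambda_0,\dots,\lambda_n\}$ of $\Lambda(A)$, considered up to translation, such that $\lambda_1-\lambda_0,\dots,\lambda_n-\lambda_0$ is a basis. The description of the structures on $A$ itself goes back to \cite{Wak0}.

\begin{intthm}[cf. Theorem \ref{Tflat}]\label{TB}
Let $X$ be a smooth projective variety over $k$.
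\begin{itemize}
\item[(i)] $X$ admits an $F^\infty$-affine structure if and only if $X\cong A/\Gamma$, where $A$ is an ordinary abelian variety and $\Gamma$ is a finite group that acts freely on $A$ and permutes a basis of $\Lambda(A)$.
\item[(ii)] Suppose that $X$ is not a projective space and that $K_X$ is not ample. Then $X$ admits an $F^\infty$-projective structure if and only if $X\cong A/\Gamma$, where $A$ is an ordinary abelian variety and $\Gamma$ is a finite group that acts freely on $A$ and fixes a frame.
\end{itemize}
\end{intthm}

One might expect the third class to consist of reductions of ball quotients. The next theorem shows that almost all reductions of a given compact ball quotient of dimension at least two do not belong to it. Examples come instead from the arithmetic of function fields.

\begin{intthm}[cf. Theorems \ref{Tell} and \ref{Trigid}]\label{TC}
The following assertions hold:
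\begin{itemize}
\item[(i)] Suppose that $k$ is not algebraic over $\mbF_p$. Then, for every $n>0$, there is a smooth projective $n$-fold over $k$ with ample canonical bundle and an $F^\infty$-projective structure.
\item[(ii)] Every variety $X$ in case (iii) of Theorem \ref{TA} satisfies $H^1(X,\mcT_X)\neq0$.
\end{itemize}
\end{intthm}

We do not determine all the members of the third class (cf. Remark \ref{Ropen}).

\begin{rema}[Outline of the proof]
Suppose that $X\not\cong\mbP^n$. We first show that $\Omega_X$ is nef, so that $K_X$ is ample as soon as it is big. If $K_X$ is not big, it has degree zero on a movable curve class, and the rational functions whose poles have degree zero define a fibration. The central step (cf. Theorem \ref{Tkey}) shows that the semisimple part of the monodromy is finite on the generic fiber $Y$. It combines the method of H. Esnault and V. B. Mehta \cite{EM}, which produces Frobenius-periodic bundles from Hrushovski's theorem, with a height that is divisible by every power of $p$. We then show that $Y$ is covered by an abelian variety, and a Chern class count gives $Y=X$. The idea of exploiting the largeness of the monodromy is borrowed from the complex case \cite{JR}.
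\end{rema}

\subsection{Notation and Conventions}

Varieties are integral. Throughout, $X$ is a smooth projective variety over $k$ of dimension $n>0$, $K$ is its canonical divisor, and $H$ is an ample divisor. We keep the same letters for pull-backs, and $\equiv$ denotes numerical equivalence. An \emph{\'etale cover} is finite and connected. We write $F$ for the absolute Frobenius and $F^{(m)}_{X/k}:X\to X^{(m)}$ for the $m$-th relative Frobenius. Projective bundles parametrize lines.

Quotients, extensions, and exterior, symmetric and divided powers of nef bundles are nef (cf. \cite{Bar}). For the powers, it suffices to note that a bundle on a smooth projective curve is nef exactly when all its Frobenius pull-backs become globally generated after one fixed twist.

A bundle is \emph{numerically flat} if it and its dual are nef. A morphism of numerically flat bundles on a projective variety has constant rank. Indeed, on a smooth curve its image has degree $\geq0$, while the saturation of the image has degree $\leq0$. If the source is trivial, the kernel is a constant subbundle, because it has degree zero on all curves.

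\section{$F^\infty$-projective structures and their monodromy}

This section collects the facts on $F$-divided bundles that we need and draws first conclusions about $F^\infty$-projective structures.

\subsection{$F$-divided bundles}

An \emph{$F$-divided bundle} on a variety $S$ is a sequence $\mcE=(\mcE_m)_{m\geq0}$ of vector bundles with isomorphisms $F^*\mcE_{m+1}\cong\mcE_m$. Its space of \emph{horizontal sections} is $H^0_\nabla(S,\mcE):=\varprojlim_m H^0(S,\mcE_m)$. One defines $F$-divided algebras and projective bundles in the same way. Pull-back by $F$ is an autoequivalence, whose inverse is the shift. Hence triviality can be tested after a finite purely inseparable morphism of normal varieties. We use the following facts.

\begin{itemize}
\item[(F1)] If $S$ is smooth, coherent $F$-divided sheaves are locally free and form a neutral Tannakian category. The Tannaka group $G$ of an object, called its \emph{monodromy group}, is smooth. An \'etale cover replaces $G$ by a subgroup of finite index, and a suitable one replaces it by $G^0$ (cf. \cite{Gie2}, \cite{dS}). After pull-back to a smooth variety over an algebraically closed field $\kappa\supseteq k$, the monodromy group becomes a subgroup of $G_\kappa$, defined up to conjugacy.

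\item[(F2)] If $S$ is projective, the transition maps of the system $H^0(S,\mcE_m)$ are injective and $p$-linear. So $H^0_\nabla(S,\mcE)\to H^0(S,\mcE_m)$ is bijective for $m\gg0$. In particular, $\mcE$ is trivial if every $\mcE_m$ is. The Chern classes of $\mcE_m$ are numerically trivial, being divisible by all powers of $p$.

\item[(F3)] On $\mbP^n$ all monodromy groups are trivial \cite[Theorem 2.2]{Gie2}, and on an abelian variety they are commutative \cite{dS}. On a smooth projective variety none of them has $\mbG_a$ as a quotient. Indeed, $\mr{Ext}^1(\mcO,\mcO)=\varprojlim H^1(S,\mcO_S)$ is finite-dimensional, whereas $\mr{Hom}(\mbG_a,\mbG_a)$ is not.

\item[(F4)] On $X$, the bundle $\mcE_m$ is slope semistable with respect to $H$ for $m\gg0$. It is slope stable for $m\gg0$ if $\mcE$ is simple \cite[Proposition 2.3]{EM}.

\item[(F5)] A vector bundle on $X$ that is isomorphic to its pull-back by a positive power of $F$ becomes trivial on an \'etale cover \cite{LS}.
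\end{itemize}

\subsection{Description by projective bundles}\label{SSstr}

Let $Q=(Q_m)$ be an $F$-divided $\mbP^r$-bundle on a smooth variety $S$, and let $\tau$ be a section of $Q_0$. An \'etale local trivialization of $Q_1$ turns $\tau$ into a map to $\mbP^r$. The differentials of these maps glue to the \emph{Kodaira--Spencer map}
\[
\KS_\tau:\mcT_S\longrightarrow\tau^*\mcT_{Q_0/S}.
\]

An $F^\infty$-projective structure on $X$ amounts to a pair $(P,\sigma)$, up to isomorphism, where $P$ is an $F$-divided $\mbP^n$-bundle and $\sigma$ is a section of $P_0$ such that $\KS_\sigma$ is an isomorphism (cf. \cite[Theorem B]{Wak2}). The charts of level $N$ are the maps obtained from $\sigma$ by trivializing $P_N$. Conversely, $P_N$ is glued by the $p^N$-th roots of the transition matrices, and $\sigma$ is glued from the graphs of the charts.\footnote{This dictionary also works for $p=2$. The coordinates of a chart form a $p$-basis, so $\PGL_{n+1}(\mcO^{p^N})$ acts freely on charts unless $(n,p^N)=(1,2)$. For curves in characteristic $2$ we therefore omit the level $N=1$ from the definition.} An $F^\infty$-affine structure is such a pair together with an $F$-divided hyperplane subbundle of $P$ that is disjoint from $\sigma$.

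Fix an $F^\infty$-projective structure $(P,\sigma)$. Let $\mcA=(\mcA_m)$ be the corresponding $F$-divided Azumaya algebra and $G\subseteq\PGL_{n+1}$ its monodromy group. Since $P_0$ has a section, $P_0=\mbP(\mcV)$ and $\mcA_0=\End(\mcV)$ for a vector bundle $\mcV$. We normalize $\mcV$ so that $\sigma$ corresponds to a trivial line subbundle. This gives an exact sequence
\begin{equation}\label{Eeuler}
0\longrightarrow\mcO_X\xrightarrow{\ u\ }\mcV\longrightarrow\mcT_X\longrightarrow0.
\end{equation}
The next lemma is a numerical variant of the Chern class formula \cite[Theorem B]{Wak1}.

\begin{lemma}\label{Lchern}
Let $e$ be a horizontal idempotent of $\mcA$, and suppose that $\mcU:=e\mcV$ has rank $r>0$. Then $c(\mcU)\equiv(1-\frac{K}{n+1})^r$.
\end{lemma}

\begin{proof}
The bundle $\mcU^{\otimes(n+1)}\otimes\det(\mcV)^{-1}$ is associated with a representation of the stabilizer of $e$ in $\PGL_{n+1}$. It therefore underlies an $F$-divided bundle. By (F2), $\mr{ch}(\mcU)^{n+1}\exp(K)\equiv r^{n+1}$. Taking roots gives $\mr{ch}(\mcU)\equiv r\exp(-K/(n+1))$.
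\end{proof}

\subsection{Monodromy along subvarieties}

\begin{lemma}\label{Lconst}
Let $Q$ be an $F$-divided $\mbP^r$-bundle on a normal projective variety $S$, and let $\tau$ be a section of $Q_0$ such that $\det(\tau^*\mcT_{Q_0/S})^{-1}$ is nef. Suppose that $Q$ becomes trivial on the normalization $S'$ of $S$ in a finite extension of its function field. Then $\KS_\tau=0$ on the smooth locus of $S$.
\end{lemma}

\begin{proof}
We may take the extension to be separable. On $S'$ the section $\tau$ is a morphism $\phi:S'\to\mbP^r$ such that $\phi^*\omega_{\mbP^r}$ is nef. So $\phi$ is constant. At the generic point, $d\phi$ is the pull-back of $\KS_\tau$.
\end{proof}

\begin{lemma}\label{Lcurve}
Suppose that $K$ is nef. Let $\kappa\supseteq k$ be algebraically closed, let $C\to X_\kappa$ be a nonconstant morphism from a smooth projective curve, and let $G_C$ be the monodromy group of $\mcA|_C$.
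\begin{itemize}
\item[(i)] $G_C$ is nontrivial.
\item[(ii)] If $G_C$ is connected and solvable, then $K\cdot C=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $C_0$ be the normalization of the image of $C$. The Kodaira--Spencer map of $\sigma|_{C_0}$ is the differential $\mcT_{C_0}\to\mcT_X|_{C_0}$, which is nonzero. So (i) follows from Lemma \ref{Lconst}.

In case (ii), $G_C$ lies in a Borel subgroup. Thus $\mcV|_C$ is filtered by line bundles whose ratios underlie $F$-divided bundles. These line bundles all have the same degree, namely $-K\cdot C/(n+1)$. One of them receives a nonzero map from $\mcO_C$, induced by $u$. Hence $K\cdot C\leq0$.
\end{proof}

\section{Positivity of the cotangent bundle}

In this section we prove that $\Omega_X$ is nef unless $X\cong\mbP^n$. This reduces Theorem \ref{TA} to the case $K^n=0$.

\subsection{Quotients by the geodesic foliation}

We follow Miyaoka's idea \cite{Miy} of producing rational curves from a foliation. The structure allows us to divide by the foliation to arbitrarily high order.

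\begin{prop}\label{Pnef}
If $X$ admits an $F^\infty$-projective structure and $X\not\cong\mbP^n$, then $\Omega_X$ is nef.
\end{prop}

\begin{proof}
By \cite[Theorem C]{Wak1}, $X$ contains no rational curve. This settles the case $n=1$, so let $n\geq2$. Put $S:=\mbP(\mcT_X)$ and $\xi:=c_1(\mcO_S(1))$, so that $K_S=2K-n\xi$. By \eqref{Eeuler}, $S$ is the variety of lines in the fibers of $P_0$ that pass through $\sigma$.

Fix $q=p^m>n$. Regard $P_m$ as a bundle on $X^{(m)}$, and let $\mr{Gr}(P_m)$ be its relative Grassmannian of lines. The composite
\[
\pi:S\hookrightarrow \mr{Gr}(P_0)=X\times_{X^{(m)}}\mr{Gr}(P_m)\longrightarrow\mr{Gr}(P_m)
\]
is finite and universally injective. Let $S_m$ be its image.

A local trivialization of $P_m$ gives \'etale coordinates $z_1,\dots,z_n$ on $X$ and $w_i=z_i^q$ on $X^{(m)}$. After a linear change of coordinates, the lines near a given one have equations $z_i=a_iz_1+b_i$ for $2\leq i\leq n$. Then $(z_1,a,b)$ are \'etale coordinates on $S$, and $S_m$ is defined by $w_i=a_i^qw_1+b_i^q$. Hence $S_m$ is smooth, with \'etale coordinates $(w_1,a,b)$, and $\pi(z_1,a,b)=(z_1^q,a,b)$.

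The kernel of $d\pi:\mcT_S\to\pi^*\mcT_{S_m}$ projects isomorphically onto the line of $\mcT_X$ spanned by $\partial_{z_1}+\sum a_i\partial_{z_i}$. The cokernel projects isomorphically onto the line of $\mcT_{X^{(m)}}$ spanned by $\partial_{w_1}+\sum a_i^q\partial_{w_i}$. So the kernel is $\mcO_S(-1)$ and the cokernel is $\mcO_S(-q)$. Therefore
\[
\pi^*K_{S_m}=K_S+(q-1)\xi=2K+(q-1-n)\xi.
\]
A rational curve in $S_m$ is the image of a rational curve in $S$, and the latter lies in a fiber of $S\to X$. So $K_{S_m}$ is nonnegative on all rational curves. By Mori's cone theorem \cite{Mor}, which holds in every characteristic, $K_{S_m}$ is nef. Letting $q\to\infty$ shows that $\xi$ is nef.
\end{proof}

\subsection{Bigness and ampleness}

\begin{prop}\label{Pample}
If $\Omega_X$ is nef and $K^n>0$, then $K$ is ample.
\end{prop}

\begin{proof}
Write $lK\sim H+D$ with $l>0$ and $D$ effective. Let $\mu$ bound the multiplicity of $D$ at all points. Let $C$ be the normalization of a curve in $X$, and let $j\leq\mu$ be the multiplicity of $D$ at a general point of that curve. The leading term of the equation of $D$ is a nonzero section of $S^j\Omega_X(D)|_C$. It gives a nonzero map on $C$ from the $j$-th divided power of $\mcT_X(K)=\bigwedge^{n-1}\Omega_X$ to $\mcO(D+jK)$. The source is nef, so $(D+jK)\cdot C\geq0$. Thus $D+\mu K$ is nef, and $(l+\mu)K\sim H+(D+\mu K)$ is ample.
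\end{proof}

\section{$F$-divided bundles when the canonical class is not big}\label{Sfib}

Throughout this section we assume that \emph{$\Omega_X$ is nef and $K^n=0$}. No projective structure is needed. After passing to an \'etale cover, we construct a fibration of $X$. We then prove that $F$-divided bundles with almost simple monodromy become trivial on a finite cover of its generic fiber (cf. Theorem \ref{Tkey}).

\subsection{Balanced sheaves}

Let $\nu<n$ be the least nonnegative integer with $K^{\nu+1}H^{n-\nu-1}=0$, and put
\[
\gamma:=K^\nu H^{n-\nu-1}.
\]
Then $K\cdot\gamma=0$ and $H\cdot\gamma>0$. In Sections \ref{Sfib} and \ref{Sclass}, the \emph{degree} of a divisor or coherent sheaf on $X$, or on an \'etale cover of $X$, is taken with respect to $\gamma$. Effective divisors and torsion sheaves have nonnegative degree.

\begin{defi}
A coherent sheaf is \textbf{balanced} if it has degree zero and all its quotients have nonnegative degree.
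\end{defi}

Subsheaves of a balanced sheaf have nonpositive degree, and extensions of balanced sheaves are balanced. Since $\gamma$ is a limit of multiples of general complete intersection curves, every nef bundle of degree zero is balanced. This applies to the cotangent bundle of any \'etale cover of $X$. It also applies to any bundle that becomes trivial on an \'etale cover.

\begin{lemma}\label{Lbal}
The Frobenius pull-back of a balanced sheaf on $X$ is balanced.
\end{lemma}

\begin{proof}
A sheaf is balanced exactly when its torsion has degree zero and its torsion-free quotient is zero or semistable of degree zero. A theorem of Mehta and Ramanathan \cite{MR} states that, if $\mu_{\max}(\Omega_X)\leq0$, Frobenius pull-back preserves slope semistability. It holds for slopes with respect to any numerically nontrivial product of $n-1$ nef divisors (cf. \cite[Section 6]{Lan}), and so applies to $\gamma$.
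\end{proof}

\subsection{The generic fiber $Y$}\label{SSfiber}

For an \'etale cover $X'$ of $X$, let $R(X')\subseteq k(X')$ be the set of functions that are regular along every prime divisor of positive degree. Principal divisors have degree zero, so $R(X')$ is a field. Being an intersection of valuation rings, it is algebraically closed in $k(X')$.

Consider two integers attached to $X'$: the transcendence degree of $R(X')$, and the rank of the subsheaf of $\Omega_{X'}$ generated by global sections. Both are at most $n$, and neither decreases on further covers. \emph{Replacing $X$ by an \'etale cover, we assume that both are maximal for $X'=X$.} This remains true on any further cover.

Put $R:=R(X)$. Fix an algebraic closure $\mbK$ of $k(X)$, and embed the function fields of \'etale covers in it. Let $\kappa\subseteq\mbK$ be the algebraic closure of $R$. By maximality, $R(X')\subseteq\kappa$ for all $X'$.

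\begin{defi}
Let $Y\subseteq X_\kappa$ be the closure of the natural point $\mr{Spec}(\mbK)\to X\times\mr{Spec}(\kappa)$. It is a projective variety over $\kappa$ with function field $\kappa\cdot k(X)$. A \textbf{cover} of $Y$ is its normalization in a finite extension of this field inside $\mbK$. For an \'etale cover $X'$ of $X$, we write $Y_{X'}$ for the cover with function field $\kappa\cdot k(X')$.
\end{defi}

Thus $Y$ is the reduced geometric generic fiber of the rational fibration defined by $R$.

\begin{lemma}\label{Lforms}
Let $\mcG$ be a vector bundle on $X$ that becomes trivial on an \'etale cover.
\begin{itemize}
\item[(i)] Let $X'$ be an \'etale cover of $X$. If $\mcG|_{X'}$ has a nonzero rational section that is regular along every prime divisor of positive degree, then $H^0(Y_{X'},\mcG)\neq0$.
\item[(ii)] If $H^0(X,\mcG\otimes\Omega_X)\neq0$, then $H^0(Y_X,\mcG)\neq0$.
\end{itemize}
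\end{lemma}

\begin{proof}
For (i), choose a Galois \'etale cover $X''\to X'$ that trivializes $\mcG$. Let $\Gamma$ be its group, and put $E:=H^0(X'',\mcG)$. The given section is a nonzero $\Gamma$-invariant element of $E\otimes_kR(X'')$. The Galois group $\Gamma_0\subseteq\Gamma$ of $Y_{X''}\to Y_{X'}$ acts trivially on $R(X'')\subseteq\kappa$. Hence $E^{\Gamma_0}\neq0$, and $H^0(Y_{X'},\mcG)=E^{\Gamma_0}\otimes_k\kappa$ is nonzero.

For (ii), let $\omega_1,\dots,\omega_s$ be a maximal set of global $1$-forms on $X$ that are independent over $k(X)$. By maximality, any global $1$-form on an \'etale cover $X''$ can be written as $\sum f_i\omega_i$ with $f_i\in k(X'')$. It lies in the saturated subsheaf of $\Omega_{X''}$ spanned by the $\omega_i$. The determinant of this subsheaf has degree $\leq0$, so the zero divisor of its section $\omega_1\wedge\dots\wedge\omega_s$ has degree zero. By Cramer's rule, $f_i\in R(X'')$.

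Take $X''$ to trivialize $\mcG$. Then every global section of $\mcG\otimes\Omega_X$ has the form $\sum g_i\otimes\omega_i$, where the $g_i$ are rational sections of $\mcG$ regular along every prime divisor of positive degree. So (ii) follows from (i).
\end{proof}

The next lemma plays the role of the normality of the monodromy group of a fiber.

\begin{lemma}\label{Lflat}
Every $F$-divided bundle $\mcE$ on $X$ has an $F$-divided subbundle $\mcE^\flat$ with the following properties. It becomes trivial on some cover of $Y$, and it contains every horizontal section of $\mcE$ on every cover of $Y$.
\end{lemma}

\begin{proof}
By (F1), on the smooth locus of a cover $Y'$ the map $H^0_\nabla(Y',\mcE)\otimes\mcO\to\mcE$ identifies its source with a subbundle. So we can choose $Y'$ with $\dim H^0_\nabla(Y',\mcE)$ maximal. Any two covers are dominated by a third. Hence the $\mbK$-span $S_m\subseteq\mcE_m\otimes\mbK$ of these sections is the span of the horizontal sections on all covers. Note that $F^*S_{m+1}=S_m$.

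The group $\mr{Aut}(\mbK/k(X))$ preserves $\kappa$ and permutes the covers, regarded as $X$-schemes. It therefore preserves $S_m$. So the field of definition of $S_m$ is purely inseparable over $k(X)$.

On the other hand, $Y'\to X_\kappa$ descends to a morphism $Y_1\to X_{R_1}$, for some finite extension $R_1\subseteq\kappa$ of $R$. By (F2) and flat base change, $S_m$ is spanned by $H^0(Y_1,\mcE_m)$ for $m\gg0$. It is then defined over the function field of $Y_1$, which is finite over $k(X)$ and independent of $m$. So there is an $e$ such that $S_m$ is defined over $k(X)^{1/p^e}$ for all $m\gg0$. Since $S_m=F^{j*}S_{m+j}$ for all $j$, every $S_m$ is defined over $k(X)$.

Let $\mcE^\flat_m\subseteq\mcE_m$ be the corresponding saturated subsheaf. Since $F$ is flat, these form an $F$-divided subsheaf, which is a subbundle by (F1). The horizontal sections trivialize it on the smooth locus of $Y'$, and hence on $Y'$ by normality.
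\end{proof}

\subsection{Periodic points}

We need a consequence of Hrushovski's theorem \cite{Hru}. The argument is the one used in \cite{Fak} and \cite{EM}.

\begin{lemma}\label{Lper}
Let $M$ be a reduced quasi-projective $k$-scheme and $U\subseteq M$ a dense open subset. Let $\Phi:U\to M$ be a morphism with dense image and zero differential. Then the periodic points of $\Phi$ whose orbit lies in $U$ are dense in $M$.
\end{lemma}

\begin{proof}
The map $\Phi$ permutes the generic points of $M$. Passing to an iterate and shrinking, we may assume that $M$ and $U$ are smooth, affine and irreducible. Since $U$ may be shrunk at will, it suffices to find one periodic point.

Spread out over a finitely generated subring of $k$, with spectrum $S$. We may assume that $U$ and $M$ are smooth over $S$ with geometrically irreducible fibers, and that on each fiber $\Phi$ is dominant with zero differential. Let $s\in S$ be a closed point, with residue field $\mbF_q$.

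Hrushovski's theorem (cf. \cite{Var}) concerns an irreducible self-correspondence, with dominant projections, of a geometrically irreducible variety over $\mbF_q$. It states that the correspondence meets the graph of $\mr{Fr}_q^j$ for $j\gg0$. So there is an $x\in U_s(\overline{\mbF}_q)$ with $\Phi(x)=\mr{Fr}_q^j(x)$. Then $\Phi^i(x)=\mr{Fr}_q^{ij}(x)$ lies in $U_s$ for all $i$, and $\Phi^l(x)=x$ for some $l>0$.

Since $d\Phi=0$, the graph of $\Phi^l$ is transverse to the diagonal. Its fixed scheme is thus \'etale over $S$. Being nonempty, it has a nonempty generic fiber.
\end{proof}

\subsection{Vanishing of a height}

The proof of the following lemma uses Langton's elementary modifications \cite{Lgt}.

\begin{lemma}\label{Lheight}
Let $B$ be a smooth projective curve, and let $b_0,b_1$ be closed points of an open subset $B^\circ$. Let $\mcG^\circ$ be a vector bundle on $X\times B^\circ$ whose fibers at $b_0$ and $b_1$ are balanced. Suppose that, for every $m$, its generic fiber $\mcG_\eta$ on $X_{k(B)}$ is the pull-back of a vector bundle $\mcG^m_\eta$ on $(X^{(m)})_{k(B)}$.

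Then there is a coherent sheaf $\mcH$ of degree zero on $X$ that embeds in an iterated extension of copies of $\mcG^\circ_{b_0}$ and surjects onto $\mcG^\circ_{b_1}$.
\end{lemma}

\begin{proof}
By a \emph{model} we mean a torsion-free coherent extension $\mcG$ of $\mcG_\eta$ to $X\times B$. It is flat over $B$, so all its fibers have degree zero. Let $\mr{pr}:X\times B\to X$ be the projection, and put
\[
h(\mcG):=-\deg R\mr{pr}_*\mcG\in\mbZ.
\]
Since the fibers have degree zero, twisting by a line bundle from $B$ does not change $h$.

\emph{Step 1: $h(\mcG)\geq0$.} Take $\mcL$ sufficiently ample on $B$, and put $\mcH:=\mr{pr}_*(\mcG\otimes\mcL)$. Then $h(\mcG)=-\deg\mcH$. Near $X\times\{b_0\}$ we may identify $\mcG\otimes\mcL$ with a subsheaf of $\mcG^\circ$. The kernels of the maps $\mcH\to\mcG^\circ/\mcG^\circ(-lb_0)$ are saturated, decrease with $l$, and have zero intersection. So they vanish for $l\gg0$. The target is an iterated extension of copies of $\mcG^\circ_{b_0}$, and hence is balanced. Thus $\deg\mcH\leq0$.

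\emph{Step 2: a model minimizes $h$ if and only if all its fibers are balanced.} Suppose that a fiber $\mcG_b$ has a quotient $\mathcal{Q}$ of negative degree. Then $\mr{Ker}(\mcG\to\mathcal{Q})$ is a model that agrees with $\mcG$ away from $b$, and its height is $h(\mcG)+\deg\mathcal{Q}<h(\mcG)$.

Conversely, suppose that all fibers of $\mcG$ are balanced. After a twist, any other model $\mcG'$ is contained in $\mcG$. The sheaf $\mcG/\mcG'$ has a finite filtration whose graded pieces are quotients of fibers of $\mcG$. Hence $h(\mcG')\geq h(\mcG)$.

\emph{Step 3: the minimum is zero.} The same definitions apply to $\mcG^m_\eta$, through the isomorphism of schemes $X^{(m)}\cong X$. Pull-back by the flat morphism $F^{(m)}_{X/k}\times\mr{id}_B$ takes models of $\mcG_\eta^m$ to models of $\mcG_\eta$ and multiplies $h$ by $p^m$. In particular, $h$ is nonnegative on models of $\mcG^m_\eta$. So one of them minimizes $h$, and its fibers are balanced. By Lemma \ref{Lbal}, its pull-back also has balanced fibers, and so is minimal. The minimum of $h$ on models of $\mcG_\eta$ is therefore divisible by $p^m$ for every $m$.

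Finally, choose $\mcG$ to minimize $h$ among the models that agree with $\mcG^\circ$ near $b_0$ and $b_1$. As in Step 2, its fibers over all other points are balanced. So $h(\mcG)=0$. For $\mcL$ sufficiently ample, the sheaf $\mcH$ of Step 1 has all the required properties.
\end{proof}

\subsection{Almost simple monodromy}

For a vector bundle $\mcE$ we write $\ad(\mcE):=\End(\mcE)/\mcO$. This is the sheaf of $\mcO$-linear derivations of the algebra $\End(\mcE)$.

\begin{thm}\label{Tkey}
Let $\mcW$ be a simple $F$-divided bundle on $X$ whose monodromy group is connected and almost simple. Then $\mcW$ becomes trivial on a cover of $Y$.
\end{thm}

\begin{proof}
Let $G_\mcW$ be the monodromy group. It has no nonzero invariants in $\ad(\mcW)$. Indeed, an endomorphism that is invariant modulo scalars defines a homomorphism $G_\mcW\to\mbG_a$. This homomorphism is trivial, so the endomorphism is scalar by Schur's lemma.

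Suppose that $\ad(\mcW)^\flat\neq0$. Then $G_\mcW$ acts on it nontrivially, and hence with finite kernel. So $\mcW$ has finite monodromy on the smooth locus of a cover of $Y$. By (F1) and normality, it becomes trivial on a further cover.

It remains to derive a contradiction from $\ad(\mcW)^\flat=0$. By (F2), this assumption implies that
\begin{equation}\label{Evanish}
\text{for each cover $Y'$ of $Y$,}\quad H^0(Y',\ad(\mcW_m))=0\ \text{ for } m\gg0.
\end{equation}

\emph{Step 1: the moduli space.} Consider the slope stable vector bundles on $(X,H)$ with the rank of $\mcW$ and numerically trivial Chern classes. They have a quasi-projective coarse moduli space \cite{Lan}, with universal families \'etale locally. We write $\mcE_b$ for the bundle at a point $b$. Pulling back families by $F$ defines a $k$-morphism $\Phi:[\mcE]\mapsto[F^*\mcE]$ on the open set where $F^*\mcE$ is stable. Its differential is zero, since $F^*$ trivializes first-order deformations.

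By (F4), $\mcW_m$ is a point of this space for $m\gg0$. The closures of the sets $\{\mcW_m\}_{m\geq j}$ stabilize as $j\to\infty$. Let $M$ be their limit, with its reduced structure. Since $\Phi(\mcW_{m+1})=\mcW_m$, the map $\Phi$ sends a dense open subset of $M$ to $M$ with dense image. So Lemma \ref{Lper} applies. If $b$ is periodic, then $\mcE_b$ becomes trivial on an \'etale cover, by (F5).

By \eqref{Evanish} and semicontinuity, for each cover $Y'$ the set
\[
M(Y'):=\{b\in M\mid H^0(Y',\ad(\mcE_b))=0\}
\]
is open and dense. By Lemma \ref{Lforms}, (ii), the open set
\[
M':=\{b\in M\mid H^0(X,\ad(\mcE_b)\otimes\Omega_X)=0\}
\]
contains all the periodic points of $M(Y_X)$. Hence $M'$ is dense.

\emph{Step 2: the choice of a curve.} Let $U\subseteq M'$ be a dense open subset on which $\Phi:U\to M$ is defined and flat. Choose a periodic point $b_0$ with orbit in $U$, and an \'etale cover $X'$ that trivializes $\mcE_{b_0}$. Then choose a periodic point
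\[
b_1\in M(Y_{X'})
\]
on an irreducible component of $M$ containing $b_0$. Join the two points by an irreducible curve, and lift them to its normalization $B^\circ$. Let $B$ be the smooth completion of $B^\circ$. Since $\mr{Br}(B^\circ)=0$, the map $B^\circ\to M$ comes from a vector bundle $\mcE$ on $X\times B^\circ$.

\emph{Step 3: descent over $k(B)$.} We check that $\mcG^\circ:=\ad(\mcE)$ satisfies the hypothesis of Lemma \ref{Lheight}. Fix $m$. Consider the points $\beta_0$ that admit a chain $\beta_0,\dots,\beta_m\in U$ with $\Phi(\beta_{i+1})=\beta_i$. They form an open set, since $\Phi|_U$ is open, and this set contains $b_0$. So the geometric generic point $\beta_0$ of $B$ admits such a chain over $\overline{k(B)}$.

We construct Azumaya algebras $\mcB^i$ on $(X^{(i)})_{k(B)}$, for $0\leq i\leq m$, with two properties. First, $\mcB^{i+1}$ pulls back to $\mcB^i$. Second, $\mcB^i$ becomes $\End(\mcE_{\beta_i})$ on the scheme $(X^{(i)})_{\overline{k(B)}}\cong X_{\overline{k(B)}}$. Start with the generic fiber $\mcB^0$ of $\End(\mcE)$.

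Suppose that $\mcB^i$ is given and $i<m$. Over $\overline{k(B)}$, the isomorphism $\mcE_{\beta_i}\cong F^*\mcE_{\beta_{i+1}}$ equips $\mcB^i$ with a connection that is compatible with multiplication. It is the only such connection, because the difference of two of them lies in $H^0(\ad(\mcE_{\beta_i})\otimes\Omega)=0$. Such connections are the splittings of an exact sequence of vector bundles defined over $k(B)$. So this one is defined over $k(B)$. It is integrable and has zero $p$-curvature, and Cartier descent gives $\mcB^{i+1}$. Now take $\mcG_\eta^m:=\mcB^m/\mcO$.

\emph{Step 4: the contradiction.} Let $\mcH$ be the sheaf given by Lemma \ref{Lheight}. Since $\ad(\mcE_{b_0})$ is trivial on $X'$, the sheaf $\mcH|_{X'}$ has a filtration whose graded pieces are nonzero ideals of $\mcO_{X'}$. Their degrees are nonpositive and add up to zero, so they all vanish.

Take the first step of the filtration on which $\mcH\to\ad(\mcE_{b_1})$ is nonzero. It gives a nonzero map from an ideal of degree zero to $\ad(\mcE_{b_1})|_{X'}$. This is a rational section as in Lemma \ref{Lforms}, (i). Hence $H^0(Y_{X'},\ad(\mcE_{b_1}))\neq0$, contrary to the choice of $b_1$.
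\end{proof}

\section{Classification of varieties with $F^\infty$-projective/affine structures}\label{Sclass}

This section contains the proofs of Theorems \ref{TA} and \ref{TB}. Up to and including Proposition \ref{Pabelian}, we assume that $X$ has an $F^\infty$-projective structure and that $K^n=0$. Then $\Omega_X$ is nef by Proposition \ref{Pnef}. After passing to an \'etale cover, we also assume that $G$ is connected and that the maximality conditions of Section \ref{SSfiber} hold. Let $a:X\to A$ be the Albanese morphism.

\subsection{Numerical properties of $Y$}

\begin{prop}\label{PY}
The divisor $K$ is numerically trivial on $Y$, and $a$ is finite on $Y$.
\end{prop}

\begin{proof}
Choose a nontrivial irreducible representation of each simple adjoint factor of $G/\mr{Rad}(G)$. By Theorem \ref{Tkey}, the corresponding $F$-divided bundles all become trivial on some cover $Y'$. Any curve in $Y$ is dominated by a smooth projective curve $C$ that maps to $Y'$ and has connected monodromy group $G_C$. Then $G_C\subseteq\mr{Rad}(G)_\kappa$. So $K\cdot C=0$ by Lemma \ref{Lcurve}, (ii).

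Suppose that $a$ contracts $C$. A character of $G$ defines an $F$-divided line bundle $\mcL$ on $X$. Let $e$ be the order of the torsion subgroup of $\mr{NS}(X)$. Every $\mcL_m^{\otimes e}$ lies in $\mr{Pic}^0(X)$, and so comes from $A$. Thus $\mcL^{\otimes e}|_C$ is trivial by (F2).

It follows that all characters of $G$ are trivial on the connected subgroup $G_C$ of the radical. Hence $G_C$ is unipotent, and therefore trivial by (F3). This contradicts Lemma \ref{Lcurve}, (i).
\end{proof}

\begin{prop}\label{Pproper}
We have $\dim Y=n-\nu$. Moreover, there are an open subset $X^\circ\subseteq X$ and a proper surjective morphism $f:X^\circ\to Z^\circ$ with $k(Z^\circ)=R$, whose geometric generic fiber has support $Y$.
\end{prop}

\begin{proof}
Choose generators $f_1,\dots,f_r$ of the field $R$. They define a dominant rational map $f=[1:f_1:\dots:f_r]$ to a projective variety $Z$, of dimension $d$ say. Let $L$ be the least effective divisor that bounds the poles of all the $f_i$. Then $L\cdot\gamma=0$.

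Let $\widehat X\subseteq X\times Z$ be the closure of the graph of $f$, and let $\Theta$ be the pull-back to $\widehat X$ of a hyperplane. The push-forward of $\Theta$ to $X$ is $L$, so $\Theta\cdot\gamma=0$. Since $R$ is algebraically closed in $k(X)$, the geometric generic fiber of $\widehat X\to Z$ is irreducible. Its support is $Y$. So intersecting $\Theta^d$ with divisors amounts, up to a positive constant, to intersecting these divisors on $Y$.

Apply Lemma \ref{Lhodge} below to $(D,D')=(K,\Theta)$. It shows that $\Theta^\nu H^{n-\nu-1}$ is a multiple of $\gamma$. Thus $\Theta^{\nu+1}H^{n-\nu-1}=0$, and $d\leq\nu$.

By Proposition \ref{PY}, $\Theta^dKH^{n-d-1}=0$. So the lemma also applies to $(D,D')=(\Theta,K)$, and gives $K^{d+1}H^{n-d-1}=0$. Hence $d=\nu$.

Finally, $L\cdot\Theta^dH^{n-d-1}$ is a multiple of $L\cdot\gamma=0$. Since $Y$ is not contained in $L$, it is disjoint from $L$. So the preimage of $L$ in $\widehat X$ does not dominate $Z$. Take $Z^\circ$ to be the complement of its image.
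\end{proof}

It remains to prove the consequence of the Hodge index theorem used above.

\begin{lemma}\label{Lhodge}
Let $D,D',H$ be nef Cartier divisors on a projective variety of dimension $n$, and let $0\leq d<n$. Put $c:=D^dH^{n-d-1}$. Suppose that $H\cdot c>0$ and $D\cdot c=D'\cdot c=0$. Then $D'^{\,d}H^{n-d-1}$ is numerically a multiple of $c$.
\end{lemma}

\begin{proof}
Put $E:=D+D'$ and $c_i:=D^{d-i}E^iH^{n-d-1}$. Then $H\cdot c_i\geq H\cdot c>0$. It suffices to show by induction that every $c_i$ is a multiple of $c_0=c$.

Assume this for some $i<d$. By the Hodge index theorem, the form
\[
\langle x,y\rangle:=x\,y\,D^{d-i-1}E^iH^{n-d-1}
\]
on real divisor classes has at most one positive eigenvalue. We have $\langle D,D\rangle=\langle D,E\rangle=0$, $\langle D,H\rangle>0$ and $\langle E,E\rangle\geq0$. Hence $E$ is a multiple of $D$ modulo the radical of the form. This says that $c_{i+1}$ is a multiple of $c_i$.
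\end{proof}

\subsection{Covering $Y$ by an abelian variety}

\begin{prop}\label{Pcover}
The image $a(Y)$ is a translate of an abelian subvariety, and some cover of $Y$ is an abelian variety.
\end{prop}

\begin{proof}
After shrinking $Z^\circ$, the morphism $g:=(f,a):X^\circ\to Z^\circ\times A$ is finite. Let $\overline X$ be its image. Let $A_0\subseteq A$ be the reduced identity component of the group of translations that preserve $\overline X$.

Extend scalars to $\kappa$. Let $z\in Z^\circ(\kappa)$ be the geometric generic point, and put $o:=(z,0)\in Z^\circ\times A$. For $y\in Y(\kappa)$, the morphism $g_y:=(f,a-a(y))$ sends $y$ to $o$.

Let $J^j$ be the bundle of $j$-jets of functions on $X$, with fibers $\mcO_{X,y}/\mathfrak m_y^{j+1}$. It is filtered by symmetric powers of $\Omega_X$. Since $\Omega_X$ is nef and $K|_Y\equiv0$, the restriction $J^j|_Y$ is numerically flat. The maps $g_y^*$ are the fibers of a morphism of $\mcO_Y$-algebras
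\begin{equation}\label{Ejet}
(\mcO_o/\mathfrak m_o^{j+1})\otimes_\kappa\mcO_Y\longrightarrow J^j|_Y.
\end{equation}
The kernel of \eqref{Ejet} is a constant subbundle for each $j$. So the kernel of $g_y^*:\mcO_o\to\mcO_{X,y}$ is independent of $y$. This kernel is the ideal at $o$ of the variety $\overline X-a(y)$, which is thus independent of $y$. Hence $a(Y)$ lies in a coset of $A_0$. Being the fiber of $\overline X$ over $z$, it is also stable under $A_0$. So it is a coset.

The singular locus of $\overline X$ is stable under $A_0$. It cannot meet the generic fiber over $Z^\circ$, since it would then contain that fiber. After shrinking $Z^\circ$, we may therefore assume that $\overline X$ is smooth. Then $g:X^\circ\to\overline X$ is flat.

For $j\geq\deg g$, the local ring at $y$ of the fiber of $g$ is the fiber at $y$ of the cokernel of
\[
(\mathfrak m_o/\mathfrak m_o^{j+1})\otimes_\kappa J^j|_Y\longrightarrow J^j|_Y.
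\]
This map has constant rank, so the length of that local ring is independent of $y\in Y$. By flatness, all fibers of $Y\to a(Y)$ have the same number of points. This number is the separable degree $e$ of $Y\to a(Y)$.

Factor the morphism from the normalization $Y_X$ of $Y$ as $Y_X\to A_1\to a(Y)$. Here $A_1$ is normal, the first map is purely inseparable, and the second is separable of degree $e$. Every fiber of the second map has at least $e$ points, so that map is \'etale. By the Serre--Lang theorem \cite[Section 18]{Mum}, $A_1$ is an abelian variety. For $m\gg0$, the field $\kappa(A_1)^{1/p^m}$ contains $\kappa(Y)$. The corresponding cover of $Y$ is a Frobenius twist of $A_1$.
\end{proof}

\subsection{The trichotomy}

For a smooth projective variety $S$, the group $\Lambda(S):=\varprojlim_m\mr{Pic}(S)[p^m]$ classifies the $F$-divided line bundles $\mcL$ with $\mcL_0$ trivial. In a trivialization, the canonical connection on $\mcL_0=F^*\mcL_1$ takes the form $d+\mr{dlog}(\mcL)$. This defines a functorial homomorphism
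\[
\mr{dlog}:\Lambda(S)/p\longrightarrow H^0(S,\Omega_S).
\]
Since $\mr{NS}(X)$ is finitely generated, $\Lambda(X)=a^*\Lambda(A)$. If $S$ is an abelian variety, then $\Lambda(S)$ is a free $\mbZ_p$-module whose rank is the $p$-rank of $S$. If $S$ is moreover ordinary, $\mr{dlog}$ induces an isomorphism $\Lambda(S)\otimes k\cong H^0(S,\Omega_S)$ (cf. \cite{Ser}).

\begin{prop}\label{Pabelian}
Under the assumptions of this section, $X$ is an ordinary abelian variety and $G$ is a maximal torus of $\PGL_{n+1}$.
\end{prop}

\begin{proof}
\emph{Step 1: a horizontal decomposition.} By Proposition \ref{Pcover} and (F1), some cover $Y'$ of $Y$ is an abelian variety on which $\mcA$ has connected monodromy group $T\subseteq G_\kappa$. By (F3), $T$ is a torus. It is nontrivial by Lemma \ref{Lcurve}, (i), because $\dim Y>0$.

The subbundle $\mcA^\flat$ corresponds to a $G$-stable subspace $\mathfrak a\subseteq\mr{M}_{n+1}(k)$. We claim that $\mathfrak a_\kappa=\mr{M}_{n+1}(\kappa)^T$. The inclusion $\supseteq$ holds by Lemma \ref{Lflat}. Conversely, a weight of $T$ on $\mathfrak a_\kappa$ gives an $F$-divided line bundle on $Y'$ that becomes trivial on a finite cover. Taking norms and using (F2), we see that this line bundle has finite order. So the weight is trivial.

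Thus $\mathfrak a$ is conjugate to a block diagonal subalgebra $\prod_{i=0}^s\mr{M}_{r_i}(k)$, with $s\geq1$ and $\sum r_i=n+1$. The connected group $G$ fixes its primitive central idempotents $e_i$. We obtain a decomposition
\[
\mcV=\mcU_0\oplus\dots\oplus\mcU_s,\qquad \mcU_i:=e_i\mcV.
\]
Each $\mbP(\mcU_i)$ underlies an $F$-divided projective bundle that is trivial on $Y'$.

\emph{Step 2: a Chern class count.} Let $u_i:\mcO_X\to\mcU_i$ be the components of $u$. None of them is zero, since otherwise $\sigma$ would lie in a proper horizontal subbundle and $\KS_\sigma$ would not be surjective. By \eqref{Eeuler}, $\mcV^\vee$ is nef, and hence so is $\mcU_i^\vee$. Therefore $u_i$ vanishes nowhere: on a general curve through a zero, $\mcU_i^\vee$ would have a quotient of negative degree. So $c_{r_i}(\mcU_i)=0$. Since $r_i\leq n$, Lemma \ref{Lchern} gives $K^{r_i}H^{n-r_i}=0$. That is,
\begin{equation}\label{Ecount}
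r_i-1\geq\nu\quad\text{for all } i.
\end{equation}

The Kodaira--Spencer map of the section of $\mbP(\mcU_i)$ defined by $u_i$ is the projection $\mcT_X=\mcV/\mcO_X\to\mcU_i/\mcO_X$. By Lemma \ref{Lchern} and Proposition \ref{PY}, the determinant of the target is numerically trivial on $Y$. So Lemma \ref{Lconst} applies on the normalization of $Y$. It shows that the tangent space of $Y$ at a smooth point lies in the kernel of the surjection
\[
\mcT_X\longrightarrow\bigoplus_{i=0}^s\mcU_i/\mcO_X.
\]
Since $Y$ has codimension $\nu$, we get from \eqref{Ecount} that
\[
\nu\ \geq\ \sum_{i=0}^s(r_i-1)\ \geq\ (s+1)\nu.
\]
Hence $\nu=0$ and all $r_i=1$. In particular, $s=n$, $\kappa=k$ and $Y=X$.

\emph{Step 3: the Albanese morphism.} By Propositions \ref{PY} and \ref{Pcover}, $a:X\to A$ is finite and surjective. For $1\leq i\leq n$, the $F$-divided line bundle $\mcL_i:=e_i\mcA e_0$ is trivialized at level $0$ by $u_i/u_0$. So $\mcL_i\in\Lambda(X)$.

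In a chart adapted to the decomposition, $\sigma=[1:z_1:\dots:z_n]$ with the $z_i$ invertible, and $\mr{dlog}(\mcL_i)=dz_i/z_i$. The chart is \'etale, so these $n$ forms are a basis of $\Omega_X$. They come from $A$, since $\Lambda(X)=a^*\Lambda(A)$. Hence $a$ is \'etale, and $X$ is an abelian variety.

The $\mcL_i$ are independent in $\Lambda(X)/p$. So $X$ is ordinary, and they form a basis of $\Lambda(X)$. The group $G$ lies in the maximal torus that fixes the $e_i$. It equals this torus, because no nontrivial monomial in the $\mcL_i$ is trivial.
\end{proof}

\begin{thm}\label{Tmain}
Every smooth projective variety with an $F^\infty$-projective structure satisfies exactly one of the conditions (i), (ii), (iii) of Theorem \ref{TA}.
\end{thm}

\begin{proof}
The three conditions exclude one another. If $X\cong\mbP^n$, then $G$ is trivial by (F3). Otherwise $\Omega_X$ is nef by Proposition \ref{Pnef}, so $K^n\geq0$. If $K^n=0$, we get (ii) by applying Proposition \ref{Pabelian} to an \'etale cover. If $K^n>0$, then $K$ is ample by Proposition \ref{Pample}. In that case $G^0$ is not solvable, by (F1) and Lemma \ref{Lcurve}, (ii).
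\end{proof}

\subsection{Quotients of abelian varieties and $F^\infty$-affine structures}

If an \'etale cover of $X$ is an ordinary abelian variety, then so is its Galois closure. Theorem \ref{TB} therefore follows from Theorem \ref{Tmain} and the next statement.

\begin{thm}\label{Tflat}
The following assertions hold:
\begin{itemize}
\item[(i)] If $X$ admits an $F^\infty$-affine structure, then some \'etale cover of $X$ is an ordinary abelian variety.
\item[(ii)] Let a finite group $\Gamma$ act freely on an ordinary abelian variety $A$. Then the $F^\infty$-projective (resp., $F^\infty$-affine) structures on $A/\Gamma$ correspond bijectively to the $\Gamma$-invariant frames (resp., unordered bases) of $\Lambda(A)$.
\end{itemize}
\end{thm}

\begin{proof}
An $F^\infty$-affine structure identifies $\mcT_X$ with the translation bundle of an $F$-divided affine bundle. So $K\equiv0$, and (i) follows from Theorem \ref{Tmain}.

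For (ii), the structures are \'etale sheaves of charts, so they satisfy Galois descent. It is thus enough to give bijections on $A$ that are compatible with automorphisms of the variety $A$.

Given a frame $\{\lambda_i\}$, put $P:=\mbP(\bigoplus_i\lambda_i)$, and define $\sigma$ by trivializing each $\lambda_i$ at level $0$. The isomorphism class of $(P,\sigma)$ depends only on the frame. The map $\KS_\sigma$ is given by the forms $\mr{dlog}(\lambda_i-\lambda_0)$, so it is an isomorphism.

Conversely, take any $F^\infty$-projective structure on $A$. Its monodromy group is commutative by (F3), and it contains a maximal torus by Theorem \ref{Tmain}. So it is a maximal torus. Its weight spaces decompose $\mcV$ into line bundles, uniquely up to order. As in Steps 2 and 3 of the proof of Proposition \ref{Pabelian}, the components $u_i$ vanish nowhere and $\{0,\mcL_1,\dots,\mcL_n\}$ is a frame. The two constructions are inverse to each other.

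The horizontal hyperplanes of $P$ are the $n+1$ coordinate hyperplanes, and all of them are disjoint from $\sigma$. Choosing one amounts to choosing an origin in the frame. This turns the frame into an unordered basis.
\end{proof}

\subsection{Structures of finite level}

\begin{cor}\label{Cfinite}
For all positive integers $r$ and $\delta$, there is an integer $N$ with the following property. Let $X\subseteq\mbP^r$ be a smooth projective variety over $k$ of degree at most $\delta$ that admits an $F^N$-projective structure. Then $X$ is a projective space, or has an \'etale cover by an ordinary abelian variety, or has ample canonical bundle.
\end{cor}

\begin{proof}
Suppose that there is a counterexample $X_N$ for every $N$. The $X_N$ form a bounded family. A structure of level $N$ is given by an extension \eqref{Eeuler} together with subalgebras $\mcA_m\subseteq F^{(m)}_{X/k*}\End(\mcV)$ for $m\leq N$.

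For fixed $m$, the Hilbert polynomial of $\mcA_m$ is determined by the Chern classes of $X$, since $\mcA_m$ pulls back to $\End(\mcV)$. So the data up to level $m$ are parametrized by a scheme of finite type, built from Hilbert schemes, spaces of extensions, and Quot schemes. An ultraproduct over $N$ therefore gives a smooth projective variety with an $F^\infty$-projective structure, over an ultrapower of $k$.

Theorem \ref{Tmain} applies to this variety. Each of its three alternatives is witnessed by finitely many polynomial equations and inequations. So the same alternative holds for infinitely many $X_N$, a contradiction.
\end{proof}

\begin{rema}[No uniform level]
No single $N$ works for all varieties. For $p>2$ and $r>p^N$, the Fermat hypersurface of degree $p^N+1$ in $\mbP^r$ is a Fano variety other than a projective space. It admits an $F^N$-projective structure by \cite[Theorem C]{Wak3}.
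\end{rema}

\section{$F^\infty$-projective structures on canonically polarized varieties}

This last section concerns the third class of Theorem \ref{TA}. We construct members of it in every dimension and show that none of its members is infinitesimally rigid.

\subsection{Moduli of $\mcD$-elliptic sheaves}

Put $d:=n+1$, and let $C$ be the projective line over $\mbF_p$, with coordinate $x$. Choose a central division algebra of dimension $d^2$ over $\mbF_p(x)$ that is split at $\infty$ and has invariants $1/d$ and $-1/d$ at two finite places, being split elsewhere. Let $\mcD$ be a maximal $\mcO_C$-order in it. Let $I\subseteq\mbA^1_{\mbF_p}$ be a nonempty finite subscheme that avoids the two ramified places. Suppose that $\theta\in k$ is transcendental over $\mbF_p$.

For a $k$-scheme $S$ and a sheaf $\mcE$ on $C\times_{\mbF_p}S$, put ${}^\tau\mcE:=(\mr{id}_C\times F_S)^*\mcE$. For $c\in k$, let $\mcE|_c$ be the restriction of $\mcE$ to the section $x=c$.

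A \emph{$\mcD$-elliptic sheaf} over $S$ with zero $\theta$ is a sequence $(\mcE_i)_{i\in\mbZ}$ of vector bundles of rank $d^2$ on $C\times_{\mbF_p}S$ with right $\mcD$-actions. It comes with $\mcD$-linear injections
\[
j_i:\mcE_i\to\mcE_{i+1},\qquad t_i:{}^\tau\mcE_i\to\mcE_{i+1},\qquad j_{i+1}\circ t_i=t_{i+1}\circ{}^\tau j_i.
\]
One requires that $\mcE_{i+d}=\mcE_i(\infty)$ via the maps $j$. The cokernels of $j_i$ and $t_i$ must be vector bundles of rank $d$ on the sections $x=\infty$ and $x=\theta$, respectively. A \emph{level-$I$ structure} is a $\mcD$-linear trivialization $\iota$ over $I\times S$ with $\iota=t\circ{}^\tau\iota$.

By a theorem of Laumon, Rapoport and Stuhler \cite[(4.1), (5.1), (6.2)]{LRS}, these objects with level-$I$ structure, up to a shift of the index, have a fine moduli scheme. It is smooth and projective over $k$, of pure dimension $d-1=n$.

\begin{thm}\label{Tell}
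Every connected component $X$ of this moduli scheme admits an $F^\infty$-projective structure and has ample canonical bundle.
\end{thm}

\begin{proof}
\emph{Step 1: the pair $(P,\sigma)$.} Let $(\mcE_i,j_i,t_i,\iota)$ be the universal object on $X$. For transcendental $c\in k$, the fiber of $\mcD$ at $c$ is $\mr{M}_d(k)$. By Morita equivalence, $\mcE_0|_c\cong\mcW(c)^{\oplus d}$ for a vector bundle $\mcW(c)$ of rank $d$.

We have $F^*(\mcE_0|_c)=({}^\tau\mcE_0)|_{c^p}$. So $j_0^{-1}t_0$ gives $F^*\mcW(c)\cong\mcW(c^p)$ whenever $c^p\neq\theta$. Since $\theta$ is transcendental, it differs from all its $p$-power roots. Hence
\[
P_m:=\mbP(\mcW(\theta^{1/p^m}))\quad(m\geq1),\qquad P_0:=F^*P_1
\]
form an $F$-divided $\mbP^n$-bundle. The kernel of $t_0|_\theta$ is a $\mcD$-stable subbundle of rank $d$ of $({}^\tau\mcE_0)|_\theta$. It therefore equals $\mcN^{\oplus d}$ for a line subbundle $\mcN\subseteq F^*\mcW(\theta^{1/p})$. Let $\sigma$ be the corresponding section of $P_0$.

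\emph{Step 2: the Kodaira--Spencer map.} We use Drinfeld's deformation argument, as in \cite[Section 4]{LRS}. Let $v:\mr{Spec}(k[\epsilon])\to X$ be a tangent vector with $\KS_\sigma(v)=0$. The Frobenius of $k[\epsilon]$ factors through $k$. So the data $({}^\tau\mcE_i,{}^\tau j_i,{}^\tau\iota)$ are canonically constant along $v$. The assumption says that $\mr{Ker}(t_0|_\theta)$ is constant too. The preimage of this kernel in ${}^\tau\mcE_0$ is $(x-\theta)\mcE_1$. Hence $\mcE_1$ and $t_0$ are constant.

Away from $\theta$, the maps $t_i$ identify the chain $(\mcE_{i+1},j_{i+1})$ with the constant chain $({}^\tau\mcE_i,{}^\tau j_i)$. Near $\theta$, all the $\mcE_i$ are identified with $\mcE_1$. Finally, $\iota=t\circ{}^\tau\iota$. So the deformation is trivial, and $v=0$. Thus $\KS_\sigma$ is injective on each fiber. Both bundles have rank $n$, so it is an isomorphism.

\emph{Step 3: the canonical class.} The maps $t$ give $F^*\mr{Coker}(j_i)\cong\mr{Coker}(j_{i+1})$. These bundles are periodic in $i$, so their first Chern classes are numerically trivial. They filter $\mcE_0|_\infty$, and $c_1(\mcE_0|_c)$ is numerically independent of $c$. So $c_1(\mcW(c))\equiv0$. By Step 2,
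\[
K\equiv d\,c_1(\mcN)\equiv c_1(\mr{Coker}(t_0)).
\]

Let $\mcH_i$ be the direct image on $X$ of $\mcE_i(l\infty)$, for $i=0,1$ and $l\gg0$. The map $j_0$ gives $c_1(\mcH_1)\equiv c_1(\mcH_0)$. The map $t_0$ gives $c_1(\mcH_1)\equiv p\,c_1(\mcH_0)+K$. Hence
\[
K\equiv-(p-1)\,c_1(\mcH_0).
\]
For a finite subscheme $I'\subseteq\mbA^1_{\mbF_p}$ of large degree, $\mcH_0$ is a subbundle of the direct image of $\mcE_0|_{I'\times X}$. The latter bundle is isomorphic to its Frobenius pull-back. By (F5), it is trivial on an \'etale cover $X'$. So $K$ is nef.

Suppose that $K\equiv0$. Then $\mcH_0|_{X'}$ is a constant subbundle. It surjects onto every $\mcW(c)|_{X'}$. These bundles are then globally generated with numerically trivial determinant, and so are trivial. By (F2), $P$ is trivial on $X'$, which contradicts Lemma \ref{Lcurve}, (i). Thus $K$ is nef and not numerically trivial. It is ample by Theorem \ref{Tmain}.
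\end{proof}

\begin{rema}[Uniformization]
Over the completion of an algebraic closure of $\mbF_p((1/\theta))$, these varieties are quotients of Drinfeld's upper half space (cf. \cite{BS}), a non-archimedean counterpart of the ball. In dimension one, $F$-divided bundles of this kind were first constructed by D. Gieseker \cite{Gie1} from the uniformization of Mumford curves.
\end{rema}

\subsection{Failure of infinitesimal rigidity}

\begin{thm}\label{Trigid}
If $X$ admits an $F^\infty$-projective structure and $K$ is ample, then $H^1(X,\mcT_X)\neq0$.
\end{thm}

\begin{proof}
Degrees are now taken with respect to $H$. By (F2), (F4) and Langer's boundedness theorem \cite{Lan}, the bundles $\mcA_m$ form a bounded family. Algebra structures on the members of a bounded family are parametrized by a scheme of finite type. So there are a variety $S$, an Azumaya algebra $\mcB$ on $X\times S$, and points $s_m\in S$, such that $\mcB_{s_m}\cong\mcA_m$ for all $m$ in an infinite set.

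Fix one such $m$, and put $\mcB':=F^{m*}_{X\times S}\mcB$. The projective bundle associated with $\mcB'_{s_m}$ is $P_0$. Its section $\sigma$ has normal bundle $\mcT_X$.

Suppose that $H^1(X,\mcT_X)=0$. Then the scheme of sections is smooth over $S$ at $\sigma$. So, for general $s\in S$, the projective bundle of $\mcB'_s$ has a section whose normal bundle has degree $-K\cdot H^{n-1}<0$. This normal bundle is a quotient of $\mcB'_s$, which has degree zero. Thus $\mcB'_s$ is unstable for general $s$.

On the other hand, $\mcB'_{s_{m'}}\cong\mcA_{m'-m}$ is semistable for $m'\gg m$. This contradicts the openness of semistability.
\end{proof}

\begin{cor}
Spread out a smooth compact complex ball quotient of dimension at least two over a finitely generated subring of $\mathbb{C}$. Then, over a dense open subset of the base, no geometric fiber of positive characteristic admits an $F^\infty$-projective structure.
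\end{cor}

\begin{proof}
Such a variety has ample canonical bundle, and $H^1(\mcT)=0$ by a theorem of Calabi and Vesentini \cite{CV}. Both conditions are open.
\end{proof}

\begin{rema}[Open questions]\label{Ropen}
Let $n\geq2$. We do not know whether every member of the third class is a moduli variety of shtukas, up to \'etale covers. Nor do we know whether this class has any member over $\overline{\mbF}_p$. The construction of Theorem \ref{Tell} fails there, because $\theta$ then occurs among its own $p$-power roots.
\end{rema}

\end{document}
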